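\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,times}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\aone}{{\mathbb A}^1}
\newcommand{\pone}{{\mathbb P}^1}
\newcommand{\gm}{{\mathbb G}_m}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\SH}{{\mathbf{SH}}}
\newcommand{\bpi}{\boldsymbol{\pi}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\tK}{\widetilde{K}}
\newcommand{\tZ}{\widetilde{Z}_0}
\newcommand{\tC}{\widetilde{C}_0}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\isomto}{\stackrel{\sim}{\longrightarrow}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
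\newtheorem{prop}[thm]{Proposition}
\newtheorem*{question*}{Question}
\newtheorem{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{entry}[thm]{}
\numberwithin{equation}{section}

\begin{document}

\title{{\bf Quadratic zero cycles and the $0$-th stable \\ $\aone$-homotopy sheaf of an arbitrary variety}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Asok and Haesemeyer identified the $0$-th stable $\aone$-homotopy group of a smooth proper variety over an infinite perfect field of characteristic not $2$ with a Chow--Witt group. We compute this group for every separated scheme of finite type over every field. It consists of quadratic zero cycles, modulo the divisors of Milnor--Witt symbols on curves that are trivial at infinity. The same presentation holds in all nonnegative weights and fails in each negative weight. The characteristic is never inverted, and singularities are resolved only in dimension at most $2$. In the same generality, a rational point up to stable $\aone$-homotopy exists exactly when there is a $0$-cycle of degree $1$.
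\end{abstract}

\begin{footnotesize}
\tableofcontents
\end{footnotesize}

\section{Introduction}
Let $k$ be a field and $p: X \to \Spec k$ a {\em variety}, by which we mean any separated $k$-scheme of finite type. The stable $\aone$-homotopy type of $X$ is the motivic spectrum
\[
\Pi(X) := p_!p^!\one_k \in \SH(k).
\]
It is covariant in $X$, and for smooth $X$ it is the suspension spectrum $\Sigma^{\infty}_{\pone}X_+$. A closed point of $X$, together with a suitably twisted symmetric bilinear form over its residue field, determines a map $\one_k \to \Pi(X)$. Sums and differences of such pairs are called quadratic zero cycles.

Asok and Haesemeyer \cite{AH} considered smooth proper $X$ over an infinite perfect field of characteristic not $2$. They showed that $[\one_k,\Pi(X)]$ is the Chow--Witt group $\widetilde{CH}_0(X)$ of quadratic zero cycles modulo rational equivalence. From this they deduced that $X$ has a {\em rational point up to stable $\aone$-homotopy}, that is, a section of $\Pi(X) \to \one_k$, if and only if it has a $0$-cycle of degree $1$. Their argument goes through Atiyah duality, so it needs both smoothness and properness.

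\begin{question*}
Do quadratic zero cycles generate $[\one_k,\Pi(X)]$ for all $X$ and $k$, and if so, what are the relations?
\end{question*}

We answer this question completely. The consequence for rational points is the easiest to state.

\begin{thmintro}[See Theorem \ref{thm:points}]
\label{thmintro:points}
A variety over an arbitrary field has a rational point up to stable $\aone$-homotopy if and only if it has a $0$-cycle of degree $1$.
\end{thmintro}

For a finitely generated extension $L/k$, let $\omega_{L/k}$ be the determinant of the cotangent complex. A {\em curve on $X$} is a function field $K/k$ in one variable together with a point $x \in X(K)$. A place $v$ of $K/k$ is {\em at infinity} if $x$ does not extend to $\OO_v$. Taking residues at the remaining places attaches to each $\beta \in K^{MW}_{n+1}(K,\omega_{K/k})$ a zero cycle $\dv_x(\beta)$ on $X$ with coefficients in $K^{MW}_n$. Our main result is the following.

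\begin{thmintro}[See Theorem \ref{thm:main}]
\label{thmintro:main}
Let $k$ be any field, $X$ any separated $k$-scheme of finite type, and $n \geq 0$. There is an isomorphism, natural in $X$,
\[
\tC(X)_n := \Big(\bigoplus_{y \in X \text{ closed}} K^{MW}_n(\kappa(y),\omega_{\kappa(y)/k})\Big) \Big/ \big\langle \dv_x([u]\gamma) \big\rangle \isomto [\one_k,\Pi(X) \wedge \gm^{\wedge n}].
\]
Here $(K,x)$ runs over the curves on $X$, $u \in K^{\times}$ over the functions taking the value $1$ at every place at infinity, and $\gamma$ over $K^{MW}_n(K,\omega_{K/k})$. In particular, for smooth $X$ and any finitely generated separable extension $L/k$,
\[
\bpi_0^s(\Sigma^{\infty}_{\pone}X_+)(L) \cong \tC(X_L)_0.
\]
\end{thmintro}

If $X$ is proper there are no places at infinity, and $\tC(X)_0 = \widetilde{CH}_0(X)$. So Theorem \ref{thmintro:main} contains the main theorem of \cite{AH}. The next statement records its compatibilities and shows that the range $n \geq 0$ cannot be enlarged.

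\begin{thmintro}[See Theorem \ref{thm:compat}]
\label{thmintro:compat}
Let $X$ be a variety over a field $k$.
\begin{itemize}
\item[A)] The map $\tC(X)_0 \to GW(k)$ induced by $\Pi(X) \to \one_k$ is the sum of the transfers. The rank induces a surjection of $\tC(X)_0$ onto the Suslin homology group $H_0^S(X)$. Its kernel is generated by the virtual forms of rank $0$ at closed points.
\item[B)] For every $r > 0$ there is a smooth $X$ for which $[\one_k,\Pi(X) \wedge \gm^{\wedge -r}]$ is not generated by zero cycles.
\item[C)] For every $n \in \Z$, multiplication by $[t]$ identifies the weight $n-1$ group of $X$ with the set of $\beta$ in the weight $n$ group of $X_{k(t)}$ satisfying $\beta(st) = \beta(s) + \langle s \rangle \beta(t)$ over $k(s,t)$. Hence Theorem \ref{thmintro:main} determines all negative weights as well.
\end{itemize}
\end{thmintro}

The proof of Theorem \ref{thmintro:main} has three steps. First, we treat curves by localization and Morel's computation for the sphere (Proposition \ref{prop:curves}).

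Second, we show that a class of degree $i$ becomes supported in dimension $\leq i$ once it is multiplied by a symbol $[t_1]\cdots[t_m]$ in enough new variables (Theorem \ref{thm:supports}). Over a perfect field this comes from strict homotopy invariance, applied to cohomology with proper supports. Other fields are reduced to perfect ones by Milnor excision. These two steps prove Theorem \ref{thmintro:main} up to multiplication by such a symbol.

Third, we remove the new variables by a cancellation theorem for the groups $\tC(X)_n$ (Theorem \ref{thm:cancel}). This step is purely algebraic, and we present it first.

\subsubsection*{Relationship with other work}
For proper $X$ the group in question is a Borel--Moore homology group, and the niveau spectral sequence computes it; compare \cite{BCDFO,DFJ}. The difficulty is the behavior at infinity. Ananyevskiy \cite{Ananyevskiy} handled open smooth curves over infinite perfect fields, and Proposition \ref{prop:curves} extends his result.

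For smooth $X$ over an infinite perfect field, the group is known to be the $0$-th homology of the Suslin complex of framed correspondences \cite{GPframed}. In characteristic not $2$ one may use finite Milnor--Witt correspondences instead \cite{AN,BCDFO}. Druzhinin \cite{Druzhinin} has extended the framed description to imperfect fields; we do not use his theorem. In these descriptions the relations are correspondences over $\aone$, and $X$ is assumed smooth. Theorem \ref{thmintro:main} gives explicit relations, and it applies integrally to varieties that are both singular and open, over any field.

The shape of our relations is taken from Wiesend's tame class group, which Schmidt \cite{Schmidt} identified with Suslin homology, and from its Milnor K-theory version due to Yamazaki \cite{Yamazaki}. Local symbols and reciprocity on surfaces are standard tools of higher class field theory; see for instance \cite{KS}. The presheaf of \S\ref{ss:proper} is a variant of the finite $E$-correspondences of \cite{EHKSY}.

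\section{Quadratic zero cycles and cancellation}
This section uses no homotopy theory. Section \ref{ss:mw} recalls Milnor--Witt K-theory and proves an approximation lemma. Section \ref{ss:class} defines the groups $\tC(X)_n$ and their local symbols. Section \ref{ss:surfaces} studies these symbols on a surface, and Section \ref{ss:cancel} deduces the cancellation theorem.

\subsection{Milnor--Witt K-theory}
\label{ss:mw}
The graded ring $K^{MW}_*(L)$ of a field $L$ is generated by symbols $[a]$, $a \in L^{\times}$, of degree $1$ and a central element $\eta$ of degree $-1$. The relations are
\[
[a][1-a] = 0, \qquad [ab] = [a]+[b]+\eta[a][b], \qquad \eta(2+\eta[-1]) = 0.
\]
Put $\langle a \rangle = 1+\eta[a]$, $\epsilon = -\langle -1 \rangle$ and $d_{\epsilon} = \sum_{i=0}^{d-1}\langle (-1)^i \rangle$. The $\langle a \rangle$ are central units, $K^{MW}_0(L) = GW(L)$, and by \cite[Chapter 3]{Morel}
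\[
[a][b] = \epsilon[b][a], \qquad [a][-a] = 0, \qquad [a][a] = [a][-1], \qquad [a^d] = d_{\epsilon}[a].
\]

\begin{entry}[Residues and transfers]
\label{entry:rules}
For $L/k$ finitely generated, write $\tK_r(L/k) = K^{MW}_r(L,\omega_{L/k})$. Then $\tK_*(L/k)$ is a free $K^{MW}_*(L)$-module of rank one. We use the following standard facts from \cite{Morel,Feld1}; see \cite{Deglise,DFJ} for arbitrary base fields.
\begin{itemize}
\item[(R1)] A finite extension $L'/L$ has a transfer $\Tr: \tK_r(L'/k) \to \tK_r(L/k)$. Transfers are transitive and $K^{MW}_*(L)$-linear. In degree $0$ they multiply ranks by $[L':L]$.
\item[(R2)] A divisorial valuation $v$ of $L/k$ has a residue $\partial_v: \tK_r(L/k) \to \tK_{r-1}(\kappa(v)/k)$. It commutes with $\eta$, and $\partial_v([u]\beta) = \epsilon[\bar u]\partial_v\beta$ for units $u$. Trivialize the twists by a uniformizer $\pi$ and a generator of $\omega_{\OO_v/k}$. If $a$ is a monomial in $\eta$ and symbols of units, then $\partial_v a = 0$ and $\partial_v([\pi]a) = \bar a$.
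\item[(R3)] For $L'/L$ finite, $\partial_v \circ \Tr = \sum_{w|v} \Tr \circ \partial_w$.
\item[(R4)] For a function field $K/k$ in one variable, $\sum_v \Tr_{\kappa(v)/k} \circ \partial_v = 0$.
\item[(R5)] The Rost--Schmid differential of a variety, built from residues and transfers, has square zero.
\end{itemize}
Other conventions for ordering the twists change these formulas by universal powers of $-1$ and $\langle -1 \rangle$. This has no effect on our arguments.
\end{entry}

Let $K/k$ be a function field in one variable. We call $\beta \in \tK_*(K/k)$ {\em trivial at} a place $v$ if $\partial_v(c\beta) = 0$ for all $c \in K^{MW}_*(K)$. For a finite set $S$ of places, let $U_S \subset K^{\times}$ be the group of functions taking the value $1$ at every $v \in S$. Choose uniformizers $\pi_v$.

\begin{lem}
\label{lem:approx}
For $r \geq 1$ the map
\[
\tK_r(K/k) \longrightarrow \bigoplus_{v \in S} \big(\tK_{r-1}(\kappa(v)/k) \oplus \tK_r(\kappa(v)/k)\big), \qquad \beta \mapsto \big(\partial_v\beta,\partial_v([\pi_v]\beta)\big)_v
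\]
is surjective. Its kernel consists of the elements trivial at all $v \in S$, and is generated by the products $[u]\gamma$ with $u \in U_S$ and $\gamma \in \tK_{r-1}(K/k)$.
\end{lem}

\begin{proof}
Trivialize the twists. Let $R_S$ be the quotient of $K^{MW}_*(K)$ by the ideal generated by the $[u]$ with $u \in U_S$.

Suppose first that $S = \{v\}$. Lifting units defines a ring homomorphism $K^{MW}_*(\kappa(v)) \to R_v$, and every element of $R_v$ has the form $a+[\pi_v]b$ with $a,b \in K^{MW}_*(\kappa(v))$. By (R2), the map of the statement factors through $R_v$ and sends this element to $(b,a+[-1]b)$. So it is bijective on $R_v$ in every degree. Its kernel is therefore an ideal, and this ideal consists exactly of the elements trivial at $v$.

It remains to prove that $R_S \to \prod_{v \in S} R_v$ is bijective in degrees $r \geq 1$. We may assume $|S| \geq 2$. The symbol $[a] \in R_S$ depends only on the class of $a$ in $K^{\times}/U_S$. By weak approximation this group is $\prod_v \Gamma_v$, where $\Gamma_v = K^{\times}/U_v$. We write $a = \prod_v a_v$ accordingly.

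We claim that $[a][b] = 0$ for $a \in \Gamma_v$ and $b \in \prod_{w \neq v}\Gamma_w$. This condition is stable under products and inverses in each variable. So we may assume $v(a) > 0$ and $w(b) > 0$ for all $w \neq v$. Choose $f \in K$ close to $a$ at $v$ and close to $1-b$ at the other places of $S$. Then $f$ has class $a$ and $1-f$ has class $b$, which proves the claim. Thus, if $I_v \subset R_S$ is the ideal generated by the symbols from $\Gamma_v$, we have
\[
I_vI_w = 0 \quad (v \neq w), \qquad [a] = \sum_v [a_v].
\]

Now fix $v$, and map the free ring on the generators of $K^{MW}_*(K)$ to $R_S$ by $[a] \mapsto [a_v]$ and $\eta \mapsto \eta$. This respects the centrality of $\eta$ and the relation for $[ab]$. For the Steinberg relation, choose $f \neq 0$ close to $a$ at $v$ and close to $0$ at the other places of $S$. Then $1-f$ has class $(1-a)_v$, so
\[
0 = [f][1-f] = [a_v][(1-a)_v].
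\]
Finally, $\eta(2+\eta[-1])$ maps into $\sum_{w \neq v}I_w$. A monomial multiple of it of positive degree contains a further symbol, and so maps to $0$.

We obtain homomorphisms $\sigma_v: (R_v)_r \to (R_S)_r$ for $r \geq 1$. Every monomial of degree $r$ contains a symbol, so evaluating on monomials shows that $\sum_v \sigma_v$ is the required inverse.
\end{proof}

\begin{lem}
\label{lem:degrees}
Let $L_1,\ldots,L_s$ be finite extensions of $k$, and let $d$ be the greatest common divisor of their degrees. The ideal $\sum_j \Tr\big(\tK_0(L_j/k)\big)$ of $GW(k)$ contains $d_{\epsilon}$.
\end{lem}

\begin{proof}
Suppose $L = k[t]/(f)$ has degree $a$. Apply (R4) to $[f] \otimes dt$. The only residues are at $f$ and at $\infty$, and the latter is a unit times $a_{\epsilon}$. Hence $a_{\epsilon}$ is a transfer from $L$. The same follows for any extension of degree $a$, by writing it as a tower of simple extensions and using (R1) and $(bc)_{\epsilon} = b_{\epsilon}c_{\epsilon}$. Since $(b+c)_{\epsilon} = b_{\epsilon} + \langle (-1)^b \rangle c_{\epsilon}$, the Euclidean algorithm finishes the proof.
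\end{proof}

\subsection{The quadratic class group}
\label{ss:class}
Let $X$ be a variety and $n \geq 0$. Put $\tZ(X)_n = \bigoplus_y \tK_n(\kappa(y)/k)$, the sum over the closed points of $X$. Transfers make this group covariant in $X$.

Let $(K,x)$ be a curve on $X$. A place $v$ of $K/k$ is {\em finite} if $x$ extends to $\OO_v$. The extension is unique, and it sends the closed point to a closed point $x(v)$ of $X$. The other places are {\em at infinity}, and there are finitely many of them. For $\beta \in \tK_{n+1}(K/k)$ and $v$ finite, put
\[
\iota_v(\beta) = \Tr_{\kappa(v)/\kappa(x(v))}\partial_v\beta \in \tZ(X)_n, \qquad \dv_x(\beta) = \sum_{v \text{ finite}} \iota_v(\beta).
\]

\begin{defn}
The {\em quadratic class group} $\tC(X)_n$ is the quotient of $\tZ(X)_n$ by the cycles $\dv_x(\beta)$, where $(K,x)$ is a curve on $X$ and $\beta \in \tK_{n+1}(K/k)$ is trivial at all places at infinity.
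\end{defn}

By Lemma \ref{lem:approx}, this is the group displayed in Theorem \ref{thmintro:main}. It is covariant in $X$. It is also the colimit of the groups $\tC(X')_n$ over the closed subvarieties $X' \subset X$ of dimension $\leq 1$.

We next define $\iota_v$ for a place $v$ at infinity. Given $\beta$, Lemma \ref{lem:approx} provides $\beta_v$ such that $\beta-\beta_v$ is trivial at $v$ and $\beta_v$ is trivial at the other places at infinity. The class
\[
\iota_v(\beta) := -\dv_x(\beta_v) \in \tC(X)_n
\]
does not depend on the choice of $\beta_v$. So every place has a {\em local symbol} $\iota_v: \tK_{n+1}(K/k) \to \tC(X)_n$.

\begin{lem}
\label{lem:symbols}
The local symbols have the following properties.
\begin{itemize}
\item[i)] If $\beta$ is trivial at $v$, then $\iota_v(\beta) = 0$.
\item[ii)] The sum of $\iota_v(\beta)$ over all places $v$ is zero.
\item[iii)] If $L/K$ is finite and $\beta \in \tK_{n+1}(L/k)$, then $\iota_v(\Tr\beta) = \sum_{w|v}\iota_w(\beta)$.
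\end{itemize}
\end{lem}

\begin{proof}
Part (i) is clear. Part (ii) holds because $\beta - \sum_v \beta_v$ is trivial at infinity.

In (iii), a place $w|v$ is finite exactly when $v$ is, since $\OO_w \cap K = \OO_v$. For finite $v$ the formula is (R3). For $v$ at infinity, put $\beta' = \sum_{w|v}\beta_w$. By (R1) and (R3), the transfer of an element trivial at all places above a given place is trivial at that place. So $\Tr\beta'$ may be used to compute $\iota_v(\Tr\beta)$. Finally $\dv_x(\Tr\beta') = \dv_x(\beta')$ by the finite case.
\end{proof}

\subsection{Local symbols on surfaces}
\label{ss:surfaces}
Let $F/k$ be finitely generated of transcendence degree $2$, and let $x \in X(F)$. Fix a compactification $\overline{X}$ of $X$. A {\em model} is a regular projective surface $\Sigma$ over $k$ with function field $F$, such that $x$ extends to a morphism $\Sigma \to \overline{X}$ and the reduced preimage $D$ of $\overline{X} - X$ is a divisor. Models exist by resolution for excellent surfaces \cite{Lipman}. The blow-up of a model at a closed point is again a model. A function is {\em $1$ along} a prime divisor if it is a unit at the generic point of that divisor, with residue $1$.

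Each prime divisor $Y \not\subset D$ gives a curve on $X$. For a closed point $P \in \Sigma$ and $\gamma \in \tK_{n+2}(F/k)$, put
\[
s_P(\gamma) = \sum_{P \in Y \not\subset D}\ \sum_{v \mapsto P} \iota_v(\partial_Y\gamma) \in \tC(X)_n,
\]
where $v$ runs over the places of $k(Y)$ with center $P$. Almost all $s_P(\gamma)$ vanish, and $s_P$ is unchanged by blow-ups away from $P$. We have three rules.
\begin{itemize}
\item[(S1)] If $P \notin D$, then $s_P = 0$. This follows from (R5) and (R1).
\item[(S2)] $\sum_P s_P(\gamma) = 0$. This is Lemma \ref{lem:symbols}(ii), summed over $Y$.
\item[(S3)] If $w \in 1+\mm_P$, then $s_P$ kills all multiples of $[w]$. This follows from (R2) and Lemma \ref{lem:symbols}(i).
\end{itemize}
The key point is that at a regular point of $D$, rule (S3) remains true for functions that need not be regular at $P$.

\begin{prop}
\label{prop:local}
Let $P$ be a regular closed point of $D$, and let $u \in F^{\times}$ be $1$ along the component of $D$ through $P$. Then $s_P$ kills all multiples of $[u]$.
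\end{prop}

\begin{proof}
The ring $\OO = \OO_{\Sigma,P}$ is factorial. Let $z \in \OO$ be an equation for $D$. For $u$ as in the statement and $g \in F^{\times}$, call $(u,g)$ {\em good} if $s_P([u][g]\delta) = 0$ for all $\delta \in \tK_n(F/k)$. Goodness is stable under products and inverses in each variable. Since $n \geq 0$, the elements $[g]\delta$ generate $\tK_{n+1}(F/k)$. So we must show that all pairs are good.

\smallskip
\noindent{\em Step 1. Suppose that $z$ does not occur in the factorization of $g$, and that no prime of $\OO$ occurs in both $u$ and $g$. Then $(u,g)$ is good.}

Let $A$ be the union of the components of $\dv(u)$ through $P$, and define $B$ likewise for $g$. No two of $A$, $B$, $D$ share a component. After blow-ups away from $P$ we may assume $A \cap B \cap D \subset \{P\}$. Choose a finite set $\Lambda_0$ of closed points of $D$ that contains $P$ and $B \cap D$, meets every component of $D$, and meets $A$ at most in $P$. The semilocal ring $R$ of $\Sigma$ at $\Lambda_0$ is factorial. We may take $z \in R$ to be an equation for all of $D$.

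Write $u = ea/b$, where $e \in \OO^{\times}$ and $a,b \in R$ are products of equations of components of $A$. The hypothesis on $u$ gives $ea = b+zc$ with $c \in \OO$. Since $a$ is a unit on $\Lambda_0 - \{P\}$, we have $R/aR = \OO/a\OO$. Choose $c' \in R$ with $c'-c \in a\OO$, and set $u' = 1+zc'/b$. Then
\[
u'/u = 1+z(c'-c)/(ea) \in 1+\mm_P.
\]
Moreover $u'$ is $1$ along every component of $D$, and it is a unit on $\Lambda_0 - \{P\}$.

Let $\Lambda$ be the finite set of points of $D - \{P\}$ at which $u'$ is not a unit. It is disjoint from $B$. Up to a unit of $\OO$, $g$ is a product of powers of equations of components of $B$. Take these equations in the semilocal ring at $\Lambda \cup \{P\}$, and multiply their product by a unit of that ring with suitable residues. This produces $g'$ with $g'/g \in 1+\mm_P$ and $g' \in 1+\mm_Q$ for all $Q \in \Lambda$.

At every closed point $Q \neq P$ of $D$, one of $u'$ and $g'$ now lies in $1+\mm_Q$. By (S1) and (S3), $s_Q([u'][g']\delta) = 0$ for all $Q \neq P$. By (S2) the same holds for $Q = P$. By (S3) again, $s_P([u][g]\delta) = s_P([u'][g']\delta) = 0$.

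\smallskip
\noindent{\em Step 2. The pair $(u,z)$ is good.}

Fix $\delta$, and write it as a sum of monomials times a generator of $\omega_{\OO/k}$. Let $Y_1,\ldots,Y_s$ be the prime divisors through $P$, not in $D$, along which $u$ or some entry of these monomials fails to be a unit. Choose $y$ with $\mm_P = (y,z)$, and put
\[
g = z+y^N, \qquad w = g/z = 1+y^N/z.
\]
For $N$ large, the prime divisor $Y'$ defined by $g$ at $P$ differs from all the $Y_j$. Then $(u,g)$ is good by Step 1. Since $[g] = [z]+\langle z \rangle[w]$, it suffices to show that $s_P([u][w]\langle z \rangle\delta) = 0$ for $N$ large.

By (R2), only the $Y_j$ and $Y'$ can contribute. For $N$ large, $w|_{Y_j}$ takes the value $1$ at every place above $P$, so $Y_j$ contributes nothing. The curve $Y'$ is regular at $P$, with uniformizer $y$, and $z$ has order $N$ on it. Write $u = 1+za/b$ with $a,b \in \OO$ and $z \nmid b$. For $N$ large, the order of $b$ on $Y'$ equals its order on $D$, which is less than $N$. Hence $u|_{Y'}$ takes the value $1$ at $P$, and $Y'$ contributes nothing either.

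\smallskip
\noindent{\em Step 3.} The group $F^{\times}$ is generated by $\OO^{\times}$, by $z$, and by the primes $\pi$ not associated to $z$. Only the pairs $(u,\pi)$ remain. The function $f = \pi/(\pi+z)$ is $1$ along $z = 0$ and has order $1$ along $\pi = 0$. Write $u = f^ju_1$, where $\pi$ does not occur in $u_1$. The pair $(u_1,\pi)$ is good by Step 1. Also
\[
\pi = (-f)(1-f)^{-1}(-z), \qquad [f][-f] = [f][1-f] = 0.
\]
So $(f,\pi)$ is good by Steps 1 and 2.
\end{proof}

\subsection{The cancellation theorem}
\label{ss:cancel}
For finitely generated $L/k(t)$, the form $dt$ identifies $\tK_*(L/k(t))$ with $\tK_*(L/k)$, compatibly with residues and transfers. A cycle $\zeta \in \tZ(X)_n$ gives a cycle $[t]\zeta \in \tZ(X_{k(t)})_{n+1}$ by extension of scalars and multiplication.

\begin{thm}
\label{thm:cancel}
For $n \geq 0$ there is a homomorphism $\rho: \tC(X_{k(t)})_{n+1} \to \tC(X)_n$ with $\rho([t]\zeta) = \zeta$ for every cycle $\zeta$.
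\end{thm}

\begin{proof}
A closed point $y$ of $X_{k(t)}$ defines a curve $(\kappa(y),y)$ on $X$. For $\beta \in \tK_{n+1}(\kappa(y)/k)$ put
\[
\rho(\beta) = \sum_{v(t) > 0}\iota_v(\beta).
\]
This defines $\rho$ on cycles, and $\rho([t]\zeta) = \zeta$ by (R2). We must show that $\rho$ kills the relations.

Let $(F,x)$ be a curve on $X_{k(t)}$. By Lemma \ref{lem:approx} it suffices to treat $\dv_x([u]\gamma)$, where $u$ takes the value $1$ at the places at infinity of $F/k(t)$ and $\gamma \in \tK_{n+1}(F/k)$. Choose a model $\Sigma$ for $x \in X(F)$ on which $t$ is a morphism to $\pone$ and $D \cup \dv(u)$ has strict normal crossings. Call a prime divisor horizontal if it dominates $\pone$, and vertical otherwise.

The places of $F/k(t)$ are the horizontal prime divisors, and those at infinity are the ones contained in $D$. Thus $u$ is $1$ along the horizontal components of $D$. It follows that no horizontal component of $\dv(u)$ passes through a singular point of $D$. We claim that
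\begin{equation}
\label{eq:rho}
\rho\big(\dv_x([u]\gamma)\big) = \sum_{t(P) = 0}s_P([u]\gamma).
\end{equation}
Indeed, the horizontal divisors $Y \not\subset D$ contribute the left side, by Lemma \ref{lem:symbols}(iii). Each vertical one contributes zero, by Lemma \ref{lem:symbols}(ii).

Choose $\varphi \in k(t)$ such that $\varphi-1$ vanishes to high order at $0$, and $\varphi$ vanishes to high order at every other point of $\pone$ lying under a vertical component or a singular point of $D$. Put
\[
u' = 1+\varphi(u-1), \qquad w = u'/u = 1+(\varphi-1)(1-u^{-1}).
\]
Both functions are $1$ along the horizontal components of $D$. Near a singular point of $D$, the poles of $u$ and $u^{-1}$ are vertical. So if the orders of vanishing are high enough, then $u' \neq 0$ and the following hold.
\begin{itemize}
\item Over $t = 0$, the function $w$ is $1$ along the vertical components of $D$, and it lies in $1+\mm_P$ at the singular points $P$ of $D$.
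\item Over $\pone - \{0\}$, the same is true of $u'$.
\end{itemize}
Apply (S1) off $D$, (S3) at the singular points of $D$, and Proposition \ref{prop:local} at its regular points. We find that $s_P([u']\gamma) = s_P([u]\gamma)$ when $t(P) = 0$, and $s_P([u']\gamma) = 0$ otherwise. The right side of \eqref{eq:rho} therefore equals $\sum_P s_P([u']\gamma)$, which vanishes by (S2).
\end{proof}

\section{Supports of stable homotopy classes}
Section \ref{ss:homology} fixes the homotopical notation, and Section \ref{ss:curves} proves the main theorem in dimension $\leq 1$. The rest of the section leads to Theorem \ref{thm:supports}, which bounds the dimension of the support of a class. Section \ref{ss:proper} supplies the argument over perfect fields. Section \ref{ss:compactification} supplies the tool for passing to other fields.

\subsection{The homology of a pair}
\label{ss:homology}
We regard $\SH(S)$ as a stable $\infty$-category. We use its six operations, and its continuity under cofiltered limits of schemes with affine transition maps; see \cite{CD} and \cite[Appendix C]{Hoyois}. Write $E\{n\} = E \wedge \gm^{\wedge n}$. For an $S$-scheme $U$, let $\Gamma(U,E)$ be the spectrum of maps from $\one_U$ to the pullback of $E$. For $B \subset U$ closed, $\Gamma_B(U,E)$ is the fiber of $\Gamma(U,E) \to \Gamma(U-B,E)$. A spectrum is {\em $c$-connective} if $\pi_i = 0$ for $i < c$.

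For a variety $p: X \to \Spec k$, put $\DD_X = p^!\one_k$. For $Z \subset X$ closed, let $\Pi(X,Z)$ be the cofiber of $\Pi(Z) \to \Pi(X)$, and set
\[
H_i(X,Z)_n = \pi_i\Gamma(k,\Pi(X,Z)\{n\}), \qquad H_i(X)_n = H_i(X,\emptyset)_n.
\]
These groups ignore nilpotents. They have long exact sequences for pairs and Mayer--Vietoris sequences for open covers. If $u: X-Z \to X$ is the inclusion and $j: X \to P$ is an immersion, we write
\[
G(X,Z) = j_!u_*\DD_{X-Z} \in \SH(P).
\]
When $P$ is proper, localization gives $H_i(X,Z)_n = \pi_i\Gamma(P,G(X,Z)\{n\})$. By smooth base change and continuity, $\Pi(X,Z)$ and $G(X,Z)$ commute with finitely generated separable extensions of $k$.

\begin{entry}[Purity and Morel's theorem]
\label{entry:morel}
If $X$ is a regular quasi-projective variety of pure dimension $d$, then $\DD_X$ is the Thom spectrum of the cotangent complex of $X/k$. This is purity in equal characteristic \cite[Appendix C]{DFJK}. In particular $\DD_X$ is Zariski locally $\one\{d\}[d]$.

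For any field $L$, the spectrum $\Gamma(L,\one\{n\})$ is $0$-connective with $\pi_0 = K^{MW}_n(L)$. This is Morel's theorem \cite{Morel}, extended from the prime field by continuity. So if $X$ is integral of dimension $d$ with function field $L$, then $\Gamma(L,\DD_X\{n\})$ is $d$-connective with $\pi_d = \tK_{n+d}(L/k)$. Under these identifications, the boundary maps of localization sequences are the residues of \ref{entry:rules}, and finite pushforwards are the transfers \cite{Feld2,DFJ}.
\end{entry}

In particular $H_0(\Spec L)_n = \tK_n(L/k)$ for $L/k$ finite. Pushing forward from closed points defines the {\em cycle class map}
\[
\cl: \tZ(X)_n \longrightarrow H_0(X)_n,
\]
which is natural in $X$.

Let $E \in \SH(k)$ and $\alpha \in \pi_i\Gamma(k,E)$. The generic point of $\gm$ gives a class $[t]\alpha \in \pi_i\Gamma(k(t),E\{1\})$. The boundary map $\partial_0$ at $0 \in \aone$ is natural in $E$ and satisfies
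\begin{equation}
\label{eq:split}
\partial_0([t]\alpha) = \alpha.
\end{equation}
Iterating the construction gives a class $[t_1]\cdots[t_m]\alpha$ over $k(t_1,\ldots,t_m)$. We abbreviate these to $[\mathbf t]\alpha$ and $k(\mathbf t)$.

\subsection{Curves}
\label{ss:curves}
\begin{prop}
\label{prop:curves}
Let $n \geq 0$. For every variety $X$, the cycle class map factors through $\tC(X)_n$. If $\dim X \leq 1$, it induces an isomorphism $\tC(X)_n \cong H_0(X)_n$.
\end{prop}

\begin{proof}
Assume first that $\dim X \leq 1$ and that $X$ is reduced. Let $\nu: C \to X$ be the normalization of the one-dimensional part. Let $\overline{C}$ be its regular completion, and put $S = \overline{C}-C$. Let $Z$ run over the finite sets of closed points of $X$ outside which $\nu$ is an isomorphism, and put $Z' = \nu^{-1}Z$. Since $\nu$ is finite, $\Pi(X,Z) = \Pi(C,Z')$. We get an exact sequence
\[
\colim_Z H_1(C,Z')_n \stackrel{\partial}{\longrightarrow} \tZ(X)_n \stackrel{\cl}{\longrightarrow} H_0(X)_n \longrightarrow \colim_Z H_0(C,Z')_n.
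\]

Put $E = \DD_{\overline{C}}\{n\}$, and let $A = \lim_Z(\overline{C}-Z')$. This semilocal scheme consists of $S$ and the generic points of $C$. By localization along $S$, the two colimits above are $\pi_1$ and $\pi_0$ of the fiber of the restriction map
\[
\Gamma(A,E) \longrightarrow \bigoplus_{v \in S}\Gamma(v,E).
\]
By \ref{entry:morel}, each $\Gamma(v,E)$ is $1$-connective, and a uniformizer $\pi_v$ identifies its $\pi_1$ with $\tK_{n+1}(\kappa(v)/k)$. There is also an exact sequence
\[
\pi_1\Gamma(A,E) \longrightarrow \bigoplus_K \tK_{n+1}(K/k) \stackrel{(\partial_v)}{\longrightarrow} \bigoplus_{v \in S}\tK_n(\kappa(v)/k) \longrightarrow \pi_0\Gamma(A,E) \longrightarrow 0,
\]
where $K$ runs over the function fields of the components of $C$. If a class in $\pi_1\Gamma(A,E)$ has generic value $\beta$, its restriction to $v$ is $\partial_v([\pi_v]\beta)$. This is because the boundary map is linear over classes defined on $A$.

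Lemma \ref{lem:approx} now shows that $\pi_0\Gamma(A,E) = 0$ and that restriction to $S$ is surjective on $\pi_1$. So $\cl$ is surjective. It also shows that the image of $\colim H_1(C,Z')_n$ in $\bigoplus_K \tK_{n+1}(K/k)$ consists exactly of the elements $\beta$ trivial on $S$. Comparing with the pair $(\overline{C},Z')$, we see that $\partial$ sends a class with generic value $\beta$ to $\dv(\beta)$. Hence the kernel of $\cl$ consists of these cycles, which vanish in $\tC(X)_n$.

Now let $(K,x)$ be a curve on an arbitrary variety $X$. The point $x$ extends to a morphism $C \to X$ from the regular curve formed by the finite places. If $\beta$ is trivial at infinity, then $\cl(\dv\beta) = 0$ on $C$ by the above, and hence on $X$ by naturality. Both assertions follow.
\end{proof}

\subsection{Cohomology with proper supports}
\label{ss:proper}
In this subsection $k$ is infinite and perfect. We use the strict homotopy invariance theorem of Garkusha and Panin \cite[Theorem 1.1]{GPhi}, completed in characteristic $2$ by Druzhinin and Panin \cite{DP}.

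\begin{thm}
\label{thm:GP}
Let $\mathcal F$ be an $\aone$-invariant presheaf of abelian groups on Voevodsky's category of framed correspondences over $k$. Suppose that $\mathcal F$ takes finite disjoint unions to products, and that the suspension correspondences $\sigma$ act invertibly. Then the associated Nisnevich sheaf is strictly $\aone$-invariant.
\end{thm}

Let $p: P = {\mathbb P}^N \to \Spec k$ be a projective space, let $Y \subset P$ be open, and let $G \in \SH(P)$ vanish on $P-Y$. For smooth $U$, call a closed subset of $U \times P$ {\em admissible} if it lies in $U \times Y$. Define presheaves of spectra by
\[
\Phi_G(U) = \colim_{B \text{ admissible}}\Gamma_B(U \times P,G), \qquad \Psi_G(U) = |\Phi_G(U \times \Delta^{\bullet})|.
\]
Forgetting supports and using $\aone$-invariance gives a map $\Psi_G(U) \to \Gamma(U \times P,G)$.

\begin{lem}
\label{lem:strict}
The Nisnevich sheafification of $\Psi_G$ is $\aone$-invariant.
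\end{lem}

\begin{proof}
The presheaves $\pi_i\Psi_G$ are $\aone$-invariant and take finite disjoint unions to products. We give them framed transfers.

The spectrum $\Gamma_B(V \times P,G)$ is the spectrum of maps to $G$ from the pointed sheaf $Q(V,B) = (V \times P)/(V \times P-B)$ over $P$. Put $T = \aone/(\aone-0)$. A framed correspondence $c$ of level $r$ from $U$ to $V$ has a support $Z_c$, which is finite over $U$ and maps to $V$. By Voevodsky's lemma \cite{GPframed}, $c$ is the same as a map of pointed Nisnevich sheaves
\[
U_+ \wedge (\pone)^{\wedge r} \longrightarrow V_+ \wedge T^{\wedge r},
\]
and this map sends the complement of $Z_c$ to the base point.

Let $B \subset V \times \Delta^q \times P$ be admissible, and let $B'$ be the image of $Z_c \times_V B$ in $U \times \Delta^q \times P$. Since $Z_c$ is finite over $U$, the set $B'$ is closed and admissible. The product of $c$ with the identity of $\Delta^q \times P$ descends to a map
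\[
Q(U \times \Delta^q,B') \wedge (\pone)^{\wedge r} \longrightarrow Q(V \times \Delta^q,B) \wedge T^{\wedge r}.
\]
These maps of sheaves commute strictly with enlargement of supports, with the cosimplicial operators, and with composition of correspondences. The map $\pone \to T$ is an equivalence of invertible objects of $\SH(P)$. We therefore obtain maps $c^*: \Psi_G(V) \to \Psi_G(U)$, functorial up to homotopy, with $\sigma^*$ the identity.

By Theorem \ref{thm:GP}, the homotopy sheaves of $\Psi_G$ are strictly $\aone$-invariant. The lemma follows from the Nisnevich descent spectral sequence, which converges by finiteness of cohomological dimension.
\end{proof}

\begin{prop}
\label{prop:lift}
Let $\alpha \in \pi_i\Gamma(P,G)$. For some $m \geq 0$, with $K = k(t_1,\ldots,t_m)$, the class $[\mathbf t]\alpha$ lies in the image of
\[
\pi_i\Psi_{G\{m\}}(K) \longrightarrow \pi_i\Gamma(P_K,G\{m\}).
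\]
\end{prop}

\begin{proof}
Let $\delta$ be the diagonal of $P$, and put $F = \delta^!\mathrm{pr}_2^*G$. This is the desuspension of $G$ by the tangent bundle, so it vanishes on $P-Y$. For a smooth morphism $f: U \to P$ we have, naturally in $U$,
\[
\Gamma(U,F) = \Gamma_{\mathrm{graph}(f)}(U \times P,G).
\]
Since $p$ is smooth and proper, purity gives an equivalence $p_{\sharp}F \simeq p_*G$. Its adjoint is the counit map
\[
F = \mathrm{pr}_{1*}\delta_*\delta^!\mathrm{pr}_2^*G \longrightarrow \mathrm{pr}_{1*}\mathrm{pr}_2^*G = p^*p_*G.
\]
On sections over $U$, this map forgets the support. If $f$ factors through $Y$, then the graph of $f$ is admissible, so the map factors naturally through $\Phi_G(U)$. The same applies to each $G\{m\}$.

Let $A_m$ be the presheaf $\Gamma(-,F\{m\})$ on smooth $Y$-schemes, and let $A'_m$ be its left Kan extension along the forgetful functor to smooth $k$-schemes. By adjunction, the map $A'_m \to \Gamma(-,p_*G\{m\})$ factors through $\Phi_{G\{m\}}$. Write $L_{\mathrm{mot}}$ for the motivic localization of presheaves of spectra. Lemma \ref{lem:strict} gives a factorization
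\[
L_{\mathrm{mot}}A'_m \longrightarrow (\Psi_{G\{m\}})_{\mathrm{Nis}} \longrightarrow \Gamma(-,p_*G\{m\}).
\]

As $F$ is extended by zero from $Y$, the $\gm$-prespectrum $(A'_m)_m$ represents $p_{\sharp}F \simeq p_*G$. Hence
\[
\Gamma(P,G) \simeq \colim_m\,(\Omega^m_{\gm}L_{\mathrm{mot}}A'_m)(k).
\]
So for some $m$, the $m$-fold $\gm$-suspension of $\alpha$ lifts to a map $S^i \wedge \gm^{\wedge m} \to L_{\mathrm{mot}}A'_m$. Evaluate this map at the generic point of $\gm^m$. Sheafification does not change the value at that point, and the result follows.
\end{proof}

\subsection{A compactification lemma}
\label{ss:compactification}
We use Milnor excision, proved by Elmanto, Hoyois, Iwasa and Kelly \cite{EHIK}, in the following form. Let $V \to U$ be an affine morphism and $D' \subset U$ a closed subscheme with preimage $D$. Suppose that $U$ is the pushout $V \sqcup_D D'$. Then for every $E \in \SH(U)$,
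\[
\Gamma(U,E) \simeq \Gamma(V,E) \times_{\Gamma(D,E)} \Gamma(D',E).
\]
No noetherian hypothesis is required.

\begin{lem}
\label{lem:compactify}
Let $V$ be a quasi-projective variety, $D \subset V$ a closed subset, and $E \in \SH(V)$ an object vanishing on $D$. Let $\alpha \in \pi_i\Gamma(V,E)$. There is an open immersion $g: V \to \overline{V}$ into a projective variety such that $\alpha$, viewed in $\pi_i\Gamma(\overline{V},g_*E)$, restricts to zero on the closure of $D$.
\end{lem}

\begin{proof}
Choose a projective compactification $g_0: V \to V_0$ whose boundary is the support of an effective Cartier divisor $H$. Let $\overline{D}$ be the reduced closure of $D$, with ideal $I$. For $r \geq 1$, let $V_r$ be the blow-up of $V_0$ along $I+\OO(-rH)$, and let $g_r: V \to V_r$ be the inclusion. Let $\mathcal A_r \subset g_{0*}\OO_V$ be the subalgebra generated by $I(rH)$. Its relative spectrum $U_r$ is an open subscheme of $V_r$ containing $V$. The limit $U_{\infty}$ of the $U_r$ is the relative spectrum of
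\[
\mathcal A_{\infty} = \OO_{V_0}+J, \qquad J = g_{0*}(I|_V).
\]

No component of $\overline{D}$ lies in $H$, so $\OO_{V_0} \cap J = I$. Thus $\mathcal A_{\infty}/J = \OO_{\overline{D}}$, and $\overline{D}$ lifts compatibly to a closed subscheme of each $U_r$. Being proper, this lift is the closure of $D$ in $V_r$. Since $J$ is an ideal of both $\mathcal A_{\infty}$ and $g_{0*}\OO_V$, we have $U_{\infty} = V \sqcup_D \overline{D}$.

The object $g_{0!}E$ vanishes on $\overline{D}$. Milnor excision therefore gives $\Gamma(U_{\infty},g_{0!}E) \simeq \Gamma(V,E)$. By continuity, $\alpha$ extends to a section of $g_{0!}E$ over some $U_r$. The pullback of $g_{0!}E$ to $V_r$ is $g_{r!}E$. So over the neighborhood $U_r$ of $\overline{D}$, the section $\alpha$ of $g_{r*}E$ lifts to $g_{r!}E$. The latter vanishes on $\overline{D}$, and we take $\overline{V} = V_r$.
\end{proof}

\subsection{Bounding the dimension of supports}
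\begin{thm}
\label{thm:supports}
Let $X$ be a quasi-projective variety over any field $k$, let $Z \subset X$ be closed, and let $\alpha \in H_i(X,Z)_n$ with $i,n \in \Z$. There exist a field $K = k(t_1,\ldots,t_m)$ and a closed subset $W \subset X_K$ of dimension $\leq i$ such that $[\mathbf t]\alpha$ maps to zero in $H_i(X_K,Z_K \cup W)_{n+m}$. For $i < 0$ the set $W$ is empty.
\end{thm}

\begin{proof}
Embed $X$ as a closed subscheme of an open subset $Y$ of $P = {\mathbb P}^N$.

\smallskip
\noindent{\em Step 1. The field $k$ is infinite and perfect.}

Apply Proposition \ref{prop:lift} to $G = G(X,Z)\{n\}$, obtaining $m$ and $K$. For $W$ as in the statement, put $G_W = G(X_K,Z_K \cup W)\{n+m\}$. Define $\Phi_{G_W}$ over $K$ by the formula of \S\ref{ss:proper}. By naturality, the image of $[\mathbf t]\alpha$ in $\colim_W \pi_i\Gamma(P_K,G_W)$ comes from $\pi_i$ of the realization of the simplicial spectrum
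\[
E_q = \colim_W \Phi_{G_W}(\Delta^q_K).
\]
It suffices to show that this realization is $(i+1)$-connective.

Let $B$ be admissible. Then $\Gamma_B(\Delta^q \times P_K,G_W)$ is the cohomology of $\Delta^q \times (Y_K-(Z_K \cup W))$ with coefficients in $\DD_Y\{n+m\}$ and with support in the trace of $B \cap (\Delta^q \times X_K)$. Filter it by codimension of support. The graded pieces are sums of local terms indexed by the points $b$ of the support. If the closure of $b$ has dimension $e$, then $b$ has codimension $q+N-e$. Since $\DD_Y$ is locally $\one\{N\}[N]$, the local term at $b$ is $(e-q)$-connective by \ref{entry:morel}.

If $e \leq i$, the image of $b$ in $X_K$ lies in some $W$, so its term disappears in the colimit. Hence $E_q$ is $(i+1-q)$-connective. The $q$-th quotient of the skeletal filtration of $|E_{\bullet}|$ is the $q$-fold suspension of a direct summand of $E_q$. So $|E_{\bullet}|$ is $(i+1)$-connective.

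\smallskip
\noindent{\em Step 2. The field $k$ is finitely generated over an infinite perfect field $k_0$.}

Choose a smooth affine $k_0$-variety $S$ with trivial tangent bundle and function field $k$, and put $e = \dim S$. Let $\overline{X}$ be the closure of $X$ in $P$. After shrinking $S$, spread $Z \subset X \subset \overline{X}$ out to $Z^{\circ} \subset X^{\circ} \subset V$, with $V$ projective over $S$. Put $D = V-X^{\circ}$.

Regard these schemes as $k_0$-varieties, and form $E = G(X^{\circ},Z^{\circ})\{n-e\} \in \SH(V)$. Since $\DD_S = \one\{e\}[e]$, the restriction of $E$ to the generic fiber $\overline{X}$ is $G(X,Z)\{n\}[e]$. After shrinking $S$ again, $\alpha$ extends to $\alpha^{\circ} \in \pi_{i+e}\Gamma(V,E)$.

Choose $g: V \to \overline{V}$ for $\alpha^{\circ}$ as in Lemma \ref{lem:compactify}, and put
\[
X' = \overline{V}-\overline{D}, \qquad Z' = X'-(X^{\circ}-Z^{\circ}).
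\]
The extension by zero of $(g_*E)|_{X'}$ is $G(X',Z')\{n-e\}$. By the localization sequence for $\overline{D} \subset \overline{V}$, the class $\alpha^{\circ}$ lifts to a class $\alpha' \in H_{i+e}(X',Z')_{n-e}$ over $k_0$.

Step 1 gives $K_0 = k_0(\mathbf t)$ and a closed subset $W' \subset X'_{K_0}$ of dimension $\leq i+e$ such that $[\mathbf t]\alpha'$ dies modulo $Z'_{K_0} \cup W'$. The generic fiber of $V_{K_0} \to S_{K_0}$ is $\overline{X}_K$, where $K = k(\mathbf t)$. Restricting to this fiber, we see that $[\mathbf t]\alpha$ dies modulo $Z_K \cup W$, where $W = W' \cap X_K$. This set has dimension $\leq i$.

\smallskip
\noindent{\em Step 3. The field $k$ contains an infinite perfect field $k_0$.}

Let $a: Y-Z \to Y$ and $b: Y-X \to Y$ be the inclusions. Then $G(X,Z)$ is the extension by zero of the fiber of $a_*a^*\DD_Y \to b_*b^*\DD_Y$. Since $Y$ is smooth, $\DD_Y$ commutes with all field extensions. This description therefore gives base change maps on $H_i(X,Z)_n$ for arbitrary field extensions. They are transitive, and they are compatible with enlarging $Z$ and with multiplying by symbols.

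Write $k$ as the filtered union of the finitely generated extensions $k_{\lambda}$ of $k_0$ over which $Z \subset X \subset Y$ are defined. Continuity, tested on smooth $Y$-schemes, shows that $a_*a^*\DD_Y$ is the colimit of the pullbacks of its analogues over the $k_{\lambda}$. The same holds for $b$. Thus $H_i(X,Z)_n = \colim_{\lambda}H_i(X_{\lambda},Z_{\lambda})_n$. Apply Step 2 to a preimage of $\alpha$, and extend scalars.

\smallskip
\noindent{\em Step 4. The remaining fields.}

Here $k$ has a finite prime field ${\mathbb F}$. For a prime $\ell$, Step 3 applies to the compositum of $k$ with the $\Z_{\ell}$-extension of ${\mathbb F}$. By continuity, the conclusion for $\alpha$ holds over a finite separable extension of $k$ of $\ell$-power degree. Do this for two primes. Choose a common $m$, and let $W \subset X_K$ be the union of the images of the two closed subsets obtained.

The image of $[\mathbf t]\alpha$ in $H_i(X_K,Z_K \cup W)_{n+m}$ then vanishes over two finite separable extensions $K_1,K_2$ of $K$ of coprime degrees. By Lemma \ref{lem:degrees}, the map $\Sigma^{\infty}_{\pone}(\Spec K_1 \sqcup \Spec K_2)_+ \to \one_K$ has a section. So the class already vanishes over $K$.
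\end{proof}

\begin{cor}
\label{cor:connective}
For every variety $X$, every $n \in \Z$ and every $i < 0$, we have $H_i(X)_n = 0$.
\end{cor}

\begin{proof}
For quasi-projective $X$, combine Theorem \ref{thm:supports} with \eqref{eq:split}. In general, use Mayer--Vietoris and induction on the number of affine open subsets needed to cover $X$.
\end{proof}

\section{The zeroth stable $\aone$-homotopy sheaf}
We now prove the theorems of the introduction. Section \ref{ss:main} contains the main computation, Section \ref{ss:compat} treats compatibilities and negative weights, and Section \ref{ss:points} treats rational points.

\subsection{The main computation}
\label{ss:main}
\begin{thm}
\label{thm:main}
For every variety $X$ over every field $k$, and every $n \geq 0$, the cycle class map is an isomorphism
\[
\cl: \tC(X)_n \isomto H_0(X)_n = [\one_k,\Pi(X) \wedge \gm^{\wedge n}].
\]
For a finitely generated separable extension $L/k$, the sections over $L$ of the $0$-th homotopy sheaf of $\Pi(X) \wedge \gm^{\wedge n}$ are $\tC(X_L)_n$.
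\end{thm}

\begin{proof}
The second assertion follows from the first, because $\Pi(X)_L = \Pi(X_L)$. We begin with the case where $X$ is quasi-projective.

\smallskip
\noindent{\em Surjectivity.} Let $\alpha \in H_0(X)_n$. By Theorem \ref{thm:supports}, some $[\mathbf t]\alpha$ comes from a finite set of closed points of $X_{k(\mathbf t)}$, so it is a cycle class. We remove the variables one at a time. It suffices to show, over any field and in any weight $n \geq 0$, that $\alpha$ is a cycle class whenever $[t]\alpha$ is.

A zero cycle on $X_{k(t)}$ is supported on $X'_{k(t)}$ for some closed $X' \subset X$ of dimension $\leq 1$. So $[t]\alpha$ comes from $H_0(X'_{k(t)})_{n+1}$. By \eqref{eq:split} and the naturality of $\partial_0$, the class $\alpha$ comes from $H_0(X')_n$. It is therefore a cycle class, by Proposition \ref{prop:curves}.

\smallskip
\noindent{\em Injectivity.} Let $\zeta$ be a cycle with finite support $Z$ and $\cl(\zeta) = 0$. Then $\zeta \in H_0(Z)_n$ is the boundary of some $\alpha \in H_1(X,Z)_n$. Choose $K = k(t_1,\ldots,t_m)$ and $W$ for $\alpha$ as in Theorem \ref{thm:supports}. Taking boundaries, we see that $[\mathbf t]\zeta$ vanishes in $H_0(Z_K \cup W)_{n+m}$.

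Since $Z_K \cup W$ has dimension $\leq 1$, Proposition \ref{prop:curves} shows that $[\mathbf t]\zeta$ vanishes in $\tC(Z_K \cup W)_{n+m}$. Hence it vanishes in $\tC(X_K)_{n+m}$. Applying Theorem \ref{thm:cancel} $m$ times gives $\zeta = 0$ in $\tC(X)_n$.

\smallskip
\noindent{\em The general case.} For an open cover $X = U \cup V$, Corollary \ref{cor:connective} gives an exact sequence
\[
H_0(U \cap V)_n \longrightarrow H_0(U)_n \oplus H_0(V)_n \longrightarrow H_0(X)_n \longrightarrow 0.
\]
Apply this to the induced cover of each closed subvariety of $X$ of dimension $\leq 1$, and pass to the colimit. By Proposition \ref{prop:curves}, we obtain the same exact sequence for $\tC(-)_n$. The theorem follows by induction on the number of affine open subsets needed to cover $X$; intersections of affine opens are affine because $X$ is separated.
\end{proof}

\subsection{Compatibilities and negative weights}
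\label{ss:compat}
For a class $\beta$ over $k(t)$, let $\beta(s)$, $\beta(t)$ and $\beta(st)$ denote its pullbacks to $k(s,t)$ along $t \mapsto s$, $t \mapsto t$ and $t \mapsto st$.

\begin{thm}
\label{thm:compat}
Let $X$ be a variety over a field $k$.
\begin{itemize}
\item[A)] Under Theorem \ref{thm:main}, the map $H_0(X)_0 \to H_0(\Spec k)_0 = GW(k)$ is $\sum_y \Tr_{\kappa(y)/k}$. The rank induces a surjection $\tC(X)_0 \to H_0^S(X)$. Its kernel is generated by the elements of rank $0$ of the groups $\tK_0(\kappa(y)/k)$.
\item[B)] For $r > 0$, the group $H_0(\gm^r)_{-r}$ is not generated by classes supported on closed points.
\item[C)] For every $n \in \Z$, multiplication by $[t]$ is an isomorphism
\[
H_0(X)_{n-1} \isomto \big\{\beta \in H_0(X_{k(t)})_n \ :\ \beta(st) = \beta(s)+\langle s \rangle\beta(t)\big\}.
\]
\end{itemize}
\end{thm}

\begin{proof}
A) The first assertion is the naturality of $\cl$. By \cite[Theorem 5.1]{Schmidt}, $H_0^S(X)$ is the group of zero cycles modulo the divisors of functions $u$ on curves that take the value $1$ at infinity. The rank map is surjective on cycles and sends $\dv_x([u]\gamma)$ to $\operatorname{rk}(\gamma)\dv_x(u)$. So it maps our relations onto these, and the second assertion follows.

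\smallskip
\noindent B) The spectrum $\Pi(\gm^r)\{-r\}$ has $\one_k$ as a direct summand. Hence $h = 2+\eta[-1]$ acts nontrivially on $H_0(\gm^r)_{-r}$. On the other hand, every element of $\tK_{-r}(\kappa(y)/k)$ is a multiple of $\eta$, and $\eta h = 0$.

\smallskip
\noindent C) The map is injective by \eqref{eq:split}. Its image satisfies the equation because $[st] = [s]+\langle s \rangle[t]$.

Conversely, let $\beta$ satisfy the equation, and put $E = \Pi(X)\{n\}$. The class $\beta$ extends to $\pi_0\Gamma(U,E)$ for some nonempty open $U \subset \gm$. Over $k(s)$, the class $\beta(st)$ extends to $s^{-1}U$. By the equation, it also extends to $U$. These two open sets cover $\gm$ over $k(s)$, since $s$ is transcendental. So $\beta(st)$ has zero boundary at every closed point of $\gm$ over $k(s)$, and by localization it extends to all of $\gm$. Translating, the same is true of $\beta(t)$.

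It follows that $\beta(t) = c+[t]a$ for classes $a,c$ over $k(s)$. Both classes come from $k$, since $a = \partial_0\beta$ and $c = \partial_0([t](\beta-[t]a))$. Purely transcendental extensions are injective on these groups by \eqref{eq:split}, so $\beta = c+[t]a$ already over $k(t)$. The equation now reads $\langle s \rangle c = 0$. Hence $c = 0$.
\end{proof}

\subsection{Rational points up to stable $\aone$-homotopy}
\label{ss:points}
\begin{thm}
\label{thm:points}
Let $X$ be a variety over any field $k$. The map $\Pi(X) \to \one_k$ has a section if and only if $X$ has a $0$-cycle of degree $1$.
\end{thm}

\begin{proof}
A section exists exactly when $1$ lies in the image of $H_0(X)_0 \to GW(k)$. By Theorems \ref{thm:main} and \ref{thm:compat}A, this image is the ideal $\sum_y \Tr\big(\tK_0(\kappa(y)/k)\big)$, where $y$ runs over the closed points of $X$. Let $d$ be the greatest common divisor of the degrees $[\kappa(y):k]$. Every element of the ideal has rank divisible by $d$, by (R1). The ideal contains $d_{\epsilon}$, by Lemma \ref{lem:degrees}. So it contains $1$ if and only if $d = 1$.
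\end{proof}

\begin{footnotesize}
\begin{thebibliography}{99}

\bibitem{Ananyevskiy} A. Ananyevskiy, {\em On the zeroth stable $\aone$-homotopy group of a smooth curve}, arXiv:1606.06210.

\bibitem{AN} A. Ananyevskiy and A. Neshitov, {\em Framed and MW-transfers for homotopy modules}, Selecta Math. 25 (2019).

\bibitem{AH} A. Asok and C. Haesemeyer, {\em The $0$-th stable $\aone$-homotopy sheaf and quadratic zero cycles}, arXiv:1108.3854.

\bibitem{BCDFO} T. Bachmann, B. Calm\`es, F. D\'eglise, J. Fasel and P. A. {\O}stv{\ae}r, {\em Milnor--Witt motives}, arXiv:2004.06634.

\bibitem{CD} D.-C. Cisinski and F. D\'eglise, {\em Triangulated categories of mixed motives}, Springer, 2019.

\bibitem{Deglise} F. D\'eglise, {\em Notes on Milnor--Witt K-theory}, arXiv:2305.18609.

\bibitem{DFJK} F. D\'eglise, J. Fasel, F. Jin and A. A. Khan, {\em On the rational motivic homotopy category}, J. \'Ec. polytech. Math. 8 (2021).

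\bibitem{DFJ} F. D\'eglise, N. Feld and F. Jin, {\em Perverse homotopy heart and MW-modules}, arXiv:2210.14832; {\em Homological Milnor--Witt modules and Chow--Witt groups over general bases}, arXiv:2512.09876.

\bibitem{Druzhinin} A. Druzhinin, {\em Strict homotopy invariance via compactified homotopies and correspondences, and fibres of essentially smooth schemes over one-dimensional base schemes}, arXiv:2108.01006.

\bibitem{DP} A. Druzhinin and I. Panin, {\em Surjectivity of the \'etale excision map for homotopy invariant framed presheaves}, Proc. Steklov Inst. Math. 320 (2023); arXiv:1808.07765.

\bibitem{EHIK} E. Elmanto, M. Hoyois, R. Iwasa and S. Kelly, {\em Milnor excision for motivic spectra}, J. Reine Angew. Math. 779 (2021); arXiv:2004.12098.

\bibitem{EHKSY} E. Elmanto, M. Hoyois, A. A. Khan, V. Sosnilo and M. Yakerson, {\em Framed transfers and motivic fundamental classes}, J. Topol. 13 (2020).

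\bibitem{Feld1} N. Feld, {\em Milnor--Witt cycle modules}, J. Pure Appl. Algebra 224 (2020).

\bibitem{Feld2} N. Feld, {\em Morel homotopy modules and Milnor--Witt cycle modules}, Doc. Math. 26 (2021).

\bibitem{GPhi} G. Garkusha and I. Panin, {\em Homotopy invariant presheaves with framed transfers}, Cambridge J. Math. 8 (2020).

\bibitem{GPframed} G. Garkusha and I. Panin, {\em Framed motives of algebraic varieties (after V. Voevodsky)}, J. Amer. Math. Soc. 34 (2021).

\bibitem{Hoyois} M. Hoyois, {\em A quadratic refinement of the Grothendieck--Lefschetz--Verdier trace formula}, Algebr. Geom. Topol. 14 (2014).

\bibitem{KS} M. Kerz and S. Saito, {\em Chow group of $0$-cycles with modulus and higher-dimensional class field theory}, Duke Math. J. 165 (2016).

\bibitem{Lipman} J. Lipman, {\em Desingularization of two-dimensional schemes}, Ann. of Math. 107 (1978).

\bibitem{Morel} F. Morel, {\em $\aone$-algebraic topology over a field}, Lecture Notes in Math. 2052, Springer, 2012.

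\bibitem{Schmidt} A. Schmidt, {\em Singular homology of arithmetic schemes}, Algebra Number Theory 1 (2007).

\bibitem{Yamazaki} T. Yamazaki, {\em The Brauer--Manin pairing, class field theory, and motivic homology}, Nagoya Math. J. 210 (2013).

\end{thebibliography}
\end{footnotesize}
\end{document}
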